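\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\mcs}{\mathcal{S}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Xox}{\mathfrak{X}_{0,1}^{\omega^\xi}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Arbitrary distortion of higher order]{Arbitrary distortion of higher
order: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 46B03, 46B06}
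\thanks{\textit{Key words:} Distortion, Schreier families, spreading models}

\begin{abstract}
Beanland, Causey and Motakis showed that the distortion rank of Dodos equals
$\omega^\xi+1$ on every block subspace of the reflexive space $\Xox$, and that
every subspace of $\Xox$ contains $c_0^1$ and $\ell_1^{\omega^\xi}$ spreading
models. We give a short, self-contained proof for the same spaces and every
countable $\xi\ge0$. The proof works directly from the implicit equation of the
norm, without a norming set or the theory of special convex combinations. The
higher order version of James's non-distortion theorem, which gives the lower
bound, is obtained by a single blocking.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\|\cdot\|)$ be a Banach space with a fixed Schauder basis, let $t>1$,
and let $\mcs_\zeta$ be the Schreier family of order $\zeta<\omega_1$. An
equivalent norm $|\cdot|$ is a \emph{$t$-$\mcs_\zeta$ distortion} of $X$ if
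every normalized block sequence $(x_i)$ admits a set $F\in\mcs_\zeta$ and
vectors $y,z\in[x_i]_{i\in F}$ with
$$\|y\|=\|z\|=1\quad\text{and}\quad |z|/|y|>t.$$

Allowing all finite sets $F$ gives the classical notion of distortion. In that
setting $\ell_1$ and $c_0$ cannot be distorted, by a theorem of R.C. James
\cite{J64}, while $\ell_p$ is arbitrarily distortable for $1<p<\infty$, by a
theorem of E. Odell and Th. Schlumprecht \cite{OS94}. To measure how complicated
the sets $F$ must be, P. Dodos introduced the rank $AD(X)$ (see \cite{BCM}). It
is the least $\zeta$ such that $X$ has a $t$-$\mcs_\zeta$ distortion for every
$t>1$, and it is $\omega_1$ if there is no such $\zeta$.

K. Beanland, R. Causey and P. Motakis \cite{BCM} computed this rank for the
spaces $\Xox$ of S.A. Argyros, Beanland and Motakis \cite{ABM}, which are built
by a method of Odell and Schlumprecht \cite{OS95}. Our purpose is to give a
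simpler proof of their result.

\begin{thmA}[\cite{BCM}]
Let $0\le\xi<\omega_1$. The space $\Xox$ is reflexive, and $AD(X)=\omega^\xi+1$
for each of its block subspaces $X$. Each of its subspaces contains both a
$c_0^1$ spreading model and an $\ell_1^{\omega^\xi}$ spreading model.
\end{thmA}

On the way we recover the other principal result of \cite{BCM}, which sharpens
work of R. Judd and Odell \cite{JO}.

\begin{thmB}[\cite{BCM}]
A Banach space containing an $\ell_1^{\omega^\xi}$ spreading model contains a
$K$-$\ell_1^{\omega^\xi}$ spreading model for every $K>1$. The same holds for
$c_0^{\omega^\xi}$.
\end{thmB}

The only earlier proof of Theorem A known to us is that of \cite{BCM}, which
rests in part on \cite{ABM}. We keep its distorting norms. We also keep its
division of block sequences into two kinds, which comes from the $\alpha$-index
of Argyros and Motakis \cite{AM}. Its three technical parts are replaced as
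follows.

\begin{enumerate}[(1)]
\item In \cite{ABM,BCM} the upper $c_0$ estimate is proved by induction over the
levels of a norming set, simultaneously for two kinds of functionals and for all
Schreier sums. Here it follows from an inequality for two vectors
(Lemma~\ref{two}). That inequality needs no induction, because the unknown norm
reappears on the right with a factor $1/2$ and is absorbed.

\item In \cite{BCM} the sequences to which this estimate applies come from the
existence theorem for special convex combinations, a version of it for block
sequences, and two lemmas quoted from \cite{ABM}. Here one induction gives the
vectors together with the estimate they have to satisfy (Lemma~\ref{average}).
Its inductive step uses only the triangle inequality.

\item In \cite{BCM} Theorem B is proved by blocking repeatedly, taking a square
root of the constant each time and keeping track of the ordinal complexity of
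the supports. Here we pass to an almost extremal subsequence and block once
(Theorem~\ref{james}).
\end{enumerate}

The only outside results used are two classical theorems on bases, which are
stated where they are needed.

Section 2 contains the notation and two facts about Schreier families. In
section 3 we prove Theorem B and a lower bound for the rank. In section 4 we
deduce Theorem A from one property of the spaces. The last section defines the
spaces and proves that property.

\section{Notation and Schreier families}

\subsection{Notation}
Scalars are real, subspaces are closed and infinite dimensional, and
$\nn=\{1,2,\dots\}$. For finite $E,F\subset\nn$, the notation $E<F$ means that
each element of $E$ is less than each element of $F$; such sets are
\emph{successive}. We read $N\le F$ in the same way. For vectors, $x<y$ means
$\supp x<\supp y$, and $Ex$ is the restriction of $x$ to $E$. A \emph{spread} of
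$\{m_1<\dots<m_d\}$ is a set $\{n_1<\dots<n_d\}$ with $n_i\ge m_i$ for all $i$.
A family of finite sets is \emph{hereditary} if it is closed under subsets and
\emph{spreading} if it is closed under spreads.

An \emph{$\mcf$-blocking} of $(x_i)$ is a sequence of non-zero vectors
$y_k\in[x_i]_{i\in F_k}$, where $F_1<F_2<\cdots$ belong to $\mcf$. If $\mcf$ is
spreading, an $\mcf$-blocking of a subsequence of $(x_i)$ is an $\mcf$-blocking
of $(x_i)$.

In a space with a $1$-unconditional basis, put, for $j\ge2$,
$$\|x\|_j=\frac1j\sup\Bigl\{\sum_{r=1}^d\|E_rx\|:\ d\le j,\
E_1<\dots<E_d\Bigr\}.$$
This is a $1$-unconditional norm, and $\|x\|/j\le\|x\|_j\le\|x\|$. If
$x_1<\dots<x_n$ and $n\ge2$, then
\begin{equation}\label{sums}
\Bigl\|\sum_{i=1}^nx_i\Bigr\|_n\ge\min_i\|x_i\|
\qquad\text{and}\qquad
\Bigl\|\sum_{i=1}^nx_i\Bigr\|_j\le\Bigl(1+\frac nj\Bigr)\max_i\|x_i\|.
\end{equation}
For the first inequality take $E_r=\supp x_r$. The second is the usual estimate
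for $\ell_1$ averages (compare \cite{S}). It holds because there are at most
$n+j-1$ pairs $(r,i)$ for which $E_r$ meets $\supp x_i$.

\subsection{Schreier families}
We write the definition of the Schreier families \cite{AA} so that successor and
limit ordinals look alike. Let $\mcs_0$ consist of the sets with at most one
element. For $1\le\alpha<\omega_1$ and $m\in\nn$, define the \emph{layer}
$\mcs_\alpha^m$ as follows. If $\alpha=\beta+1$, it consists of the unions of at
most $m$ successive members of $\mcs_\beta$. If $\alpha$ is a limit, then
$\mcs_\alpha^m=\mcs_{\alpha_m}$, where $\alpha_m\uparrow\alpha$ is a fixed
sequence, chosen as in \cite{BCM} with
$\mcs_{\alpha_m}\subset\mcs_{\alpha_{m+1}}$. In both cases
$$\mcs_\alpha=\{F:\ m\le F\in\mcs_\alpha^m\text{ for some }m\}.$$
All these families are hereditary and spreading and contain the singletons. Note
that $\mcs_{\beta+1}^1=\mcs_\beta$ and $\mcs_1^m=\{F:|F|\le m\}$. Since the
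layers increase with $m$,
\begin{equation}\label{layer}
F\in\mcs_\alpha\ \text{ and }\ \min F\le m\quad\Longrightarrow\quad
F\in\mcs_\alpha^m .
\end{equation}

From now on $\la=\omega^\xi$, where $0\le\xi<\omega_1$. The next lemma is known
(see \cite{OTW} and \cite[Section 2]{BCM}), and we include a proof.

\begin{lemma}\label{schreier}
\begin{enumerate}[(i)]
\item If $\beta\le\alpha$, there is $N$ such that $N\le F\in\mcs_\beta$ implies
$F\in\mcs_\alpha$.
\item Let $F_1<F_2<\cdots$ be non-empty members of one layer $\mcs_\la^m$. After
passing to a subsequence, $\bigcup_{k\in E}F_k\in\mcs_\la$ for all
$E\in\mcs_\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use induction on $\alpha\ge\beta$. At successors,
$\mcs_\gamma\subset\mcs_{\gamma+1}$. At a limit $\alpha>\beta$, choose $n$ with
$\alpha_n\ge\beta$, and take an $N\ge n$ which works for $\alpha_n$.

(ii) If $\la=1$, it suffices to arrange $mk\le F_k$ for all $k$. Otherwise
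$\mcs_\la^m=\mcs_\beta$ for some $\beta<\la$, and $\beta+\la=\la$. We show by
induction on $\alpha$ that every successive sequence of non-empty members of
$\mcs_\beta$ has a subsequence $(F_k)$ with
$$\bigcup_{k\in E}F_k\in\mcs_{\beta+\alpha}\quad\text{for all }E\in\mcs_\alpha.$$
This property passes to further subsequences, and it is trivial for $\alpha=0$.
A subsequence which works for $\alpha$ works for $\alpha+1$, because $k\le F_k$.
If $\alpha$ is a limit, choose nested subsequences, the $n$th of which works for
$\alpha_n$. By (i) we may start the $n$th so late that its unions over members
of $\mcs_{\alpha_n}$ lie in $\mcs_{\beta+\alpha}$. The diagonal sequence then
works for $\alpha$: if $n\le E\in\mcs_{\alpha_n}$, its terms indexed by $E$
occur in the $n$th subsequence, at positions forming a spread of $E$.
\end{proof}

\section{Higher order spreading models and the lower bound}

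A basic sequence $(x_i)$ is a \emph{$K$-$\ell_1^\alpha$ spreading model} if
there are constants $0<c\le C\le Kc$ such that
$$c\sum_{i\in F}|a_i|\le\Bigl\|\sum_{i\in F}a_ix_i\Bigr\|\le
C\sum_{i\in F}|a_i|$$
for all $F\in\mcs_\alpha$ and all scalars $a_i$. Replacing $\sum|a_i|$ by
$\max|a_i|$ defines a \emph{$K$-$c_0^\alpha$ spreading model}. We omit $K$ when
its value is irrelevant. Subsequences satisfy the same inequalities.

The next proof is James's extremal argument \cite{J64}, with the supremum taken
over subsequences instead of tails. Related constants appear in \cite{OTW,KMP}.

\begin{theorem}\label{james}
Let $(x_i)$ be an $\ell_1^\la$ spreading model in a Banach space, and let $K>1$.
There are $m\in\nn$, sets $F_1<F_2<\cdots$ in $\mcs_\la^m$, and vectors
$$y_k=\sum_{i\in F_k}a_ix_i\quad\text{with}\quad\sum_{i\in F_k}|a_i|=1,$$
such that $(y_k)$ is a $K$-$\ell_1^\la$ spreading model and
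$\bigcup_{k\in E}F_k\in\mcs_\la$ for all $E\in\mcs_\la$.
\end{theorem}

\begin{proof}
Let $r=\sqrt K$, and let $\delta\in(0,\infty)$ be the supremum of the lower
constants $c$ of all subsequences of $(x_i)$. The families in the statement are
spreading, so we may pass to a subsequence and assume that $(x_i)$ has lower
constant $\delta/r$.

We claim that there is $m$ such that, for every $N$, some set $F$ with
$N\le F\in\mcs_\la^m$ carries scalars satisfying
$$\sum_{i\in F}|a_i|=1\quad\text{and}\quad
\Bigl\|\sum_{i\in F}a_ix_i\Bigr\|<r\delta.$$
Otherwise there are $N_1<N_2<\cdots$ such that this fails for each pair
$(m,N_m)$. If $E\in\mcs_\la$ and $m=\min E$, then
$N_m\le\{N_i:i\in E\}\in\mcs_\la^m$ by \eqref{layer}. So $(x_{N_i})$ has lower
constant $r\delta>\delta$, which is impossible.

The claim gives successive sets $F_k\in\mcs_\la^m$ and vectors $y_k$ of the
required form with $\|y_k\|<r\delta$. By Lemma~\ref{schreier}(ii) we may assume
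that $\bigcup_{k\in E}F_k\in\mcs_\la$ for all $E\in\mcs_\la$. For such $E$,
\[
\frac\delta r\sum_{k\in E}|b_k|\le\Bigl\|\sum_{k\in E}b_ky_k\Bigr\|
\le r\delta\sum_{k\in E}|b_k|.\qedhere
\]
\end{proof}

\begin{remark}
This proves the $\ell_1$ half of Theorem B. The $c_0$ half is not needed for
Theorem A, but it follows in the same way. Let $1<r<\sqrt2$, let $\delta>0$ be
the infimum of the upper constants $C$ of all subsequences, and pass to a
subsequence with upper constant $r\delta$. The same diagonal argument gives
successive sets $F_k$ in one layer and vectors $y_k=\sum_{i\in F_k}a_ix_i$ with
$\max_{i\in F_k}|a_i|=1$ and $\|y_k\|>\delta/r$. After an application of
Lemma~\ref{schreier}(ii), $(y_k)$ has upper constant $r\delta$. If
$E\in\mcs_\la$, $w=\sum_{k\in E}b_ky_k$, and $|b_l|$ is largest among $l\in E$,
then the usual change of signs gives
$$\|w\|\ge2\|b_ly_l\|-\|2b_ly_l-w\|\ge(2/r-r)\,\delta\,|b_l|.$$
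It remains to take $r$ close to $1$.
\end{remark}

\begin{corollary}\label{lower}
Let $X$ be a space with a basis, some block sequence of which is an $\ell_1^\la$
spreading model. Then $X$ has no $t$-$\mcs_\zeta$ distortion with $t>1$ and
$\zeta\le\la$. In particular, $AD(X)>\la$.
\end{corollary}

\begin{proof}
Let $|\cdot|$ be an equivalent norm. Apply Theorem~\ref{james} with $K=\sqrt t$
in the norm $\|\cdot\|$, and apply it again to the resulting sequence in the
norm $|\cdot|$. The conditions on $(a_i)$ and $(F_k)$ ensure that the second
blocking preserves the constants obtained in the first. We get a block sequence
$(y_k)$ which is a $\sqrt t$-$\ell_1^\la$ spreading model in both norms. Hence
$|z|/|y|\le t$ whenever $E\in\mcs_\la$, $y,z\in[y_k]_{k\in E}$ and
$\|y\|=\|z\|=1$. By Lemma~\ref{schreier}(i), a tail of $(y_k/\|y_k\|)$ has the
same property with $\mcs_\zeta$ in place of $\mcs_\la$.
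\end{proof}

\section{Computing the distortion index}

The space $\Xox$ has a $1$-unconditional basis. The only other fact needed for
Theorem A is the following, which is proved in section 5.

\begin{proposition}\label{property}
Every normalized block sequence in $\Xox$ has $\mcs_\la$-blockings $(u_k)$ and
$(v_k)$ such that
\begin{enumerate}[(i)]
\item $\|u_k\|=1$ for all $k$, and $\|\sum_{k\in F}u_k\|\le2$ for all
$F\in\mcs_1$;
\item $(v_k)$ is an $\ell_1^\la$ spreading model.
\end{enumerate}
\end{proposition}

By unconditionality, (i) makes $(u_k)$ a $2$-$c_0^1$ spreading model.

\begin{proof}[Proof of Theorem A]
By a theorem of Bessaga and Pe{\l}czy\'nski \cite{BP}, every subspace of a space
with a basis contains a basic sequence equivalent to a block sequence. So
Proposition~\ref{property} gives both spreading models in every subspace.

By a theorem of James \cite{J50} (see also \cite[Chapter 3]{AK}), a
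non-reflexive space with an unconditional basis has a normalized block sequence
equivalent to the unit vector basis of $\ell_1$ or of $c_0$. Part (i) of
Proposition~\ref{property} excludes the first possibility and part (ii) the
second. Thus $\Xox$ is reflexive.

Let $X$ be a block subspace. Proposition~\ref{property}(ii) and
Corollary~\ref{lower} give $AD(X)>\la$. To finish, we show that $\|\cdot\|_n$ is
a $t$-$\mcs_{\la+1}$ distortion of $X$ whenever $n>8t$.

Let $(x_i)$ be a normalized block sequence in $X$, and take $(u_k)$ and $(v_k)$
from Proposition~\ref{property}. By Lemma~\ref{schreier}(i), a tail of $(v_k)$
is an $\ell_1^1$ spreading model. The case $\xi=0$ of Theorem~\ref{james} gives
$m$ and a blocking $(w_k)$ of $(v_k)$ which is a $2$-$\ell_1^1$ spreading model,
each $w_k$ being a combination of at most $m$ terms. Rescale $(w_k)$ so that
$C=1$ and $c\ge1/2$. Put $N=n(m+1)$ and
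$$y=w_{N+1}+\dots+w_{N+n},\qquad z=u_{l+1}+\dots+u_{l+n},$$
where $l\ge n$ is so large that $y<z$. Then $y,z\in[x_i]_{i\in F}$, where
$N\le F$ and $F$ is a union of at most $nm+n=N$ successive members of
$\mcs_\la$. Hence $F\in\mcs_{\la+1}$. We have $\|y\|\ge n/2$ and $\|z\|\le2$,
while \eqref{sums} gives $\|y\|_n\le2$ and $\|z\|_n\ge1$. Therefore
\[
\frac{\|z\|_n/\|z\|}{\|y\|_n/\|y\|}\ge\frac{1/2}{4/n}=\frac n8>t.\qedhere
\]
\end{proof}

\section{The spaces $\Xox$}

Given a $1$-unconditional norm on $c_{00}$, a \emph{test} is an expression
$$\sigma(x)=\sum_{q=1}^d\|E_qx\|_{j_q},$$
where $E_1<\dots<E_d$ are non-empty finite sets and
$$A(\sigma):=\{\min E_q:q\le d\}\in\mcs_\la,\qquad j_1\ge2,\qquad
j_q>\max E_{q-1}\ \text{ for }q>1.$$
Each test is a seminorm. Its \emph{size} is $s(\sigma)=\min_qj_q$. The space
$\Xox$ is the completion of $c_{00}$ under the norm satisfying
\begin{equation}\label{norm}
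\|x\|=\max\Bigl\{\|x\|_\infty,\ \sup_\sigma\sigma(x)\Bigr\}.
\end{equation}
This is the implicit description given in \cite[Section 6]{BCM}. To construct
the norm, start from $\|\cdot\|_\infty$ and iterate the right side of
\eqref{norm}. The iterates are increasing $1$-unconditional norms bounded by the
$\ell_1$ norm, and their limit satisfies \eqref{norm}.

To \emph{restrict} a test to a set $B$ is to replace each $E_q$ by $E_q\cap B$
and delete the terms whose sets become empty. If any term remains, the result is
a test. Restriction replaces $A(\sigma)$ by a spread of one of its subsets, does
not decrease the size, and does not change the values on vectors supported in
$B$. In particular, any non-empty selection of the terms of a test is a test.

\begin{definition}
For $m,j\in\nn$ let
$$p_{m,j}(x)=\sup\{\sigma(x):\ \sigma\text{ a test},\ A(\sigma)\in\mcs_\la^m,\
s(\sigma)\ge j\}.$$
A block sequence $(x_k)$ is \emph{flat} if, for each fixed $m$, we have
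$p_{m,j}(x_k)\to0$ as $\min\{j,k\}\to\infty$.
\end{definition}

The seminorm $p_{m,j}$ increases with $m$ and decreases with $j$. Tests with one
term show that $p_{1,j}(x)\ge\|x\|_j$ for $j\ge2$. Flatness corresponds to the
vanishing of the $\alpha$-index in \cite{AM,ABM,BCM}.

The first lemma will show that flat sequences give $c_0$ spreading models. The
division into cases in its proof is adapted from the inductive arguments of
\cite{ABM,BCM}.

\begin{lemma}\label{two}
Let $x<y$ be non-zero vectors in $c_{00}$. Let $a=\min\supp x$, $b=\min\supp y$
and $m\ge\max\supp x$. Then
$$\|x+y\|\le\max\{\|x\|,\|y\|\}+p_{1,a}(y)+2p_{m,b}(y).$$
\end{lemma}

\begin{proof}
Put $M=\max\{\|x\|,\|y\|\}$, so that $\|x+y\|_\infty\le M\le\|x+y\|$. It
suffices to prove that every test satisfies
\begin{equation}\label{absorb}
\sigma(x+y)\le\max\Bigl\{M+p_{1,a}(y),\ \frac{\|x+y\|+M}2\Bigr\}+p_{m,b}(y).
\end{equation}
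Indeed, by \eqref{norm} the same bound then holds for $\|x+y\|$, and either
value of the maximum gives the lemma.

If $\sigma(x)=0$ or $\sigma(y)=0$, then $\sigma(x+y)\le M$. Otherwise restrict
$\sigma$ to $\supp(x+y)$. Then $a\le\min E_1\le m$, so
$A(\sigma)\in\mcs_\la^m$ by \eqref{layer}. Let $E_h$ be the first set which
meets $\supp y$. The terms with $q>h$ vanish at $x$ and have $j_q>b$, so
together they contribute at most $p_{m,b}(y)$.

If $h>1$, then $j_h>a$, and the first $h$ terms contribute at most
$$\sigma(x)+\|E_hy\|_{j_h}\le M+p_{1,a}(y).$$
Suppose that $h=1$. In a family of successive sets, at most one meets both
$\supp x$ and $\supp y$. So the first term contributes at most
$$\|x+y\|_{j_1}\le\frac{\|x+y\|+(j_1-1)M}{j_1}\le\frac{\|x+y\|+M}2.$$
This proves \eqref{absorb}.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $(x_k)$ be a bounded block sequence in $\Xox$.
\begin{enumerate}[(i)]
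\item If $(x_k)$ is normalized and flat, and $\e>0$, then some subsequence
satisfies $\|\sum_{k\in F}x_k\|\le1+\e$ for all $F\in\mcs_1$.
\item If $(x_k)$ is not flat, then some subsequence is an $\ell_1^\la$ spreading
model.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose a subsequence one term at a time. For this subsequence write
$b_k=\min\supp x_k$, $m_1=1$ and $m_k=\max\supp x_{k-1}$ for $k>1$. Since $m_k$
is fixed before $x_k$ is chosen, flatness lets us arrange that
$$p_{m_k,b_k}(x_l)\le\frac{\e}{3k}\quad\text{whenever }l\ge k.$$
Let $F\in\mcs_1$ and $k=\min F$. Start from $x_k$ and add the other vectors
$x_l$, $l\in F$, in increasing order. By Lemma~\ref{two}, adding $x_l$ increases
the norm by at most
$$p_{1,b_k}(x_l)+2p_{m_l,b_l}(x_l)\le\e/k,$$
and there are fewer than $k$ additions.

(ii) Since flatness fails, there are $m\in\nn$, $c>0$ and, after passing to a
subsequence, tests $\sigma_k$ such that
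$$\sigma_k(x_k)>c,\qquad A(\sigma_k)\in\mcs_\la^m,\qquad
s(\sigma_{k+1})>\max\supp x_k.$$
These conditions survive when each $\sigma_k$ is restricted to $\supp x_k$, and
we make this restriction. By Lemma~\ref{schreier}(ii), we may pass to a further
subsequence for which $\bigcup_{k\in E}A(\sigma_k)\in\mcs_\la$ whenever
$E\in\mcs_\la$. For each non-empty $E\in\mcs_\la$ the sum
$\sum_{k\in E}\sigma_k$ is then a test, so
$$\Bigl\|\sum_{k\in E}a_kx_k\Bigr\|\ge\sum_{k\in E}|a_k|\,\sigma_k(x_k)
\ge c\sum_{k\in E}|a_k|.$$
The upper estimate follows from boundedness.
\end{proof}

It remains to produce flat sequences. We average repeatedly, in the manner of
\cite{AA,AMT}. The bound below has the form of \cite[Lemma 3.4]{ABM}; the point
is that it can serve as its own induction hypothesis.

\begin{lemma}\label{average}
Let $(x_i)$ be a normalized block sequence in $\Xox$, and let
$1\le\alpha<\omega_1$. For all $m,N\in\nn$ and $\e>0$ there are a set $F$ with
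$N\le F\in\mcs_\alpha$ and a convex combination $y$ of $(x_i)_{i\in F}$ such
that
$$\sigma(y)\le\frac1{s(\sigma)}+\e\quad\text{for every test $\sigma$ with }
A(\sigma)\in\mcs_\alpha^m.$$
\end{lemma}

\begin{proof}
We use induction on $\alpha$. If $\alpha$ is a limit, then
$\mcs_\alpha^m=\mcs_{\alpha_m+1}^1$. Apply the hypothesis for $\alpha_m+1$,
having first increased $N$ according to Lemma~\ref{schreier}(i) to ensure that
$F\in\mcs_\alpha$. Now let $\alpha=\beta+1$.

\emph{Case 1: $m=1$.} The tests in question have $A(\sigma)\in\mcs_\beta$. Fix
an integer $n>\max\{N,2/\e\}$. If $\beta=0$, these tests have one term, and
$y=\frac1n(x_{n+1}+\dots+x_{2n})$ works by \eqref{sums}.

If $\beta>0$, put $F_1=\{n\}$ and $y_1=x_n$. For $k=2,\dots,n$, let
$m_k=\max\supp y_{k-1}$. The hypothesis for $\beta$ gives $F_k\in\mcs_\beta$
with $F_{k-1}<F_k$ and a convex combination $y_k$ of $(x_i)_{i\in F_k}$ such
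that
\begin{equation}\label{step}
\sigma(y_k)\le\frac1{s(\sigma)}+\frac\e2\quad\text{whenever }
A(\sigma)\in\mcs_\beta^{m_k}.
\end{equation}
Put $y=\frac1n(y_1+\dots+y_n)$ and $F=F_1\cup\dots\cup F_n\in\mcs_{\beta+1}$.
Suppose that $A(\sigma)\in\mcs_\beta$ and $\sigma(y)\ne0$, and let $h$ be least
with $\sigma(y_h)\neq0$. Then $\min A(\sigma)\le\max\supp y_h$, so by
\eqref{layer} the bound \eqref{step} applies for every $k>h$. Since
$\sigma(y_h)\le1$,
$$\sigma(y)\le\frac1n+\frac1{s(\sigma)}+\frac\e2\le\frac1{s(\sigma)}+\e.$$

\emph{Case 2: $m>1$.} We may assume $N\ge2m/\e$. Take $y$ from Case 1, with
$\e/(2m)$ in place of $\e$. Suppose that $A(\sigma)\in\mcs_{\beta+1}^m$ and
$\sigma(y)\ne0$. The restriction of $\sigma$ to $\supp y$ splits into at most
$m$ consecutive tests $\sigma_r$ with $A(\sigma_r)\in\mcs_\beta$. The first has
size at least $s(\sigma)$, and the others have size greater than
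$\min\supp y\ge N$. Hence
\[
\sigma(y)\le\frac1{s(\sigma)}+\frac mN+m\cdot\frac{\e}{2m}
\le\frac1{s(\sigma)}+\e.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{property}]
Let $(x_i)$ be a normalized block sequence.

Suppose that $(x_i)$ is flat. Proposition~\ref{dichotomy}(i) gives $(u_k)$ as a
subsequence. The vectors $z_k=\sum_{2^k\le i<2^{k+1}}u_i$ form an
$\mcs_1$-blocking of $(x_i)$, and $\|z_k\|\le2$. By \eqref{sums},
$p_{1,2^k}(z_k)\ge\|z_k\|_{2^k}\ge1$, so $(z_k)$ is not flat.
Proposition~\ref{dichotomy}(ii) gives $(v_k)$ as a subsequence of $(z_k)$. After
finitely many terms are discarded it is an $\mcs_\la$-blocking, by
Lemma~\ref{schreier}(i).

Suppose that $(x_i)$ is not flat. Proposition~\ref{dichotomy}(ii) gives $(v_k)$
as a subsequence, with some lower constant $c>0$. For $k=1,2,\dots$ in turn,
apply Lemma~\ref{average} to this subsequence with $\alpha=\la$, $m=k$, $\e=1/k$
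and $N$ beyond the sets already used. This yields an $\mcs_\la$-blocking $(y_k)$
consisting of convex combinations, so $\|y_k\|\ge c$. Moreover,
$$p_{m,j}(y_k)\le\frac1j+\frac1k\quad\text{whenever }k\ge m.$$
Thus $(y_k/\|y_k\|)$ is flat, and Proposition~\ref{dichotomy}(i) gives $(u_k)$
as one of its subsequences.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} F. Albiac and N.J. Kalton, \emph{Topics in Banach space theory},
Grad. Texts in Math. 233, Springer, 2006.

\bibitem{AA} D.E. Alspach and S.A. Argyros, \emph{Complexity of weakly null
sequences}, Dissertationes Math. \textbf{321} (1992).

\bibitem{ABM} S.A. Argyros, K. Beanland and P. Motakis, \emph{Strictly singular
operators in Tsirelson like spaces}, Illinois J. Math. \textbf{57} (2013),
1173--1217; arXiv:1309.4516.

\bibitem{AMT} S.A. Argyros, S. Mercourakis and A. Tsarpalias, \emph{Convex
unconditionality and summability of weakly null sequences}, Israel J. Math.
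\textbf{107} (1998), 157--193.

\bibitem{AM} S.A. Argyros and P. Motakis, \emph{A reflexive hereditarily
indecomposable space with the hereditary invariant subspace property}, Proc.
Lond. Math. Soc. \textbf{108} (2014), 1381--1416; arXiv:1111.3603.

\bibitem{BCM} K. Beanland, R. Causey and P. Motakis, \emph{Arbitrarily
distortable Banach spaces of higher order}, Israel J. Math. \textbf{214} (2016),
553--581; arXiv:1408.5065. Section numbers refer to the arXiv version.

\bibitem{BP} C. Bessaga and A. Pe{\l}czy\'nski, \emph{On bases and unconditional
convergence of series in Banach spaces}, Studia Math. \textbf{17} (1958),
151--164.

\bibitem{J50} R.C. James, \emph{Bases and reflexivity of Banach spaces}, Ann. of
Math. \textbf{52} (1950), 518--527.

\bibitem{J64} R.C. James, \emph{Uniformly non-square Banach spaces}, Ann. of
Math. \textbf{80} (1964), 542--550.

\bibitem{JO} R. Judd and E. Odell, \emph{Concerning Bourgain's $\ell_1$-index of
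a Banach space}, Israel J. Math. \textbf{108} (1998), 145--171.

\bibitem{KMP} D. Kutzarova, A. Manoussakis and A. Pelczar-Barwacz,
\emph{Isomorphisms and strictly singular operators in mixed Tsirelson spaces},
J. Math. Anal. Appl. \textbf{388} (2012), 1040--1060.

\bibitem{OS94} E. Odell and Th. Schlumprecht, \emph{The distortion problem},
Acta Math. \textbf{173} (1994), 259--281.

\bibitem{OS95} E. Odell and Th. Schlumprecht, \emph{On the richness of the set
of $p$'s in Krivine's theorem}, Geometric aspects of functional analysis, Oper.
Theory Adv. Appl. 77, Birkh\"auser, 1995, 177--198.

\bibitem{OTW} E. Odell, N. Tomczak-Jaegermann and R. Wagner, \emph{Proximity to
$\ell_1$ and distortion in asymptotic $\ell_1$ spaces}, J. Funct. Anal.
\textbf{150} (1997), 101--145.

\bibitem{S} Th. Schlumprecht, \emph{An arbitrarily distortable Banach space},
Israel J. Math. \textbf{76} (1991), 81--95.

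\end{thebibliography}

\end{document}
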